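\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hilb}{Hilb}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\wh}{\widehat}
\newcommand{\rmk}{\noindent{\bf Remark: }}

\begin{document}

\title[Subspace arrangements in exterior algebras]{On the Castelnuovo-Mumford regularity of subspace arrangements in exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in an exterior algebra over any field the intersection of $d$ ideals generated by linear forms is $d$-regular. We also prove that their product has a linear resolution, and we compute its Betti numbers. These statements were previously known in characteristic zero. Our bound holds in any tensor product of a polynomial ring with an exterior algebra, and it applies to all ideals built from the given ones by sums, intersections, and products without repeated factors.
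\end{abstract}

\maketitle

\section*{Introduction}
Let $A = k[x_1,\ldots,x_u]\otimes\bigwedge(y_1,\ldots,y_v)$, where the field $k$ may have any characteristic and all the variables have degree one. An ideal of $A$ is called linear if it is generated by some linear forms in the $x$'s and some linear forms in the $y$'s.

In a polynomial ring, an intersection of linear ideals consists of the polynomials vanishing on a union of linear subspaces. In an exterior algebra, it consists of the alternating forms whose restriction to each of the subspaces is zero. The mixed case includes differential forms and the mod $p$ cohomology of elementary abelian $p$-groups. Free resolutions over $A$ are usually infinite, but the Castelnuovo-Mumford regularity still bounds the degrees of all the syzygies at once. We show that it is controlled by the number of subspaces alone:

\begin{mainthm}[\ref{thm: main} and \ref{cor: arrangements}]
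If $I_1,\ldots,I_d$ are linear ideals of $A$, then $I_1\cap\cdots\cap I_d$ is $d$-regular and $I_1\cdots I_d$ has a $d$-linear resolution.
\end{mainthm}

\noindent The same method shows that the Betti numbers of the product are given by a recursion that does not involve the field (Theorem \ref{thm: betti}).

For polynomial rings the statement about intersections is the theorem of Derksen and Sidman \cite{derksen-sidman}, and the statement about products is due to Conca and Herzog \cite{conca-herzog}. More general combinations of linear ideals are treated by the approximation method of \cite{derksen-sidman2}, which Hong and Huang have recently applied to generalized star configurations \cite{hong-huang}. Derksen computed the Hilbert series of the product \cite{derksen}, and Conca and Tsakiris constructed its resolution \cite{conca-tsakiris}.

For exterior algebras over a field of characteristic zero, these results on intersections and products were established by Gandini \cite{gandini1}, \cite{gandini2}. She tensors the arrangement with an auxiliary vector space and converts resolutions over the polynomial ring into resolutions over the exterior algebra by transposing Schur functors. This depends on the semisimplicity of polynomial representations. To our knowledge the problem has remained open in positive characteristic. The proof for polynomial rings does not carry over either, since the approximation criterion of \cite{derksen-sidman2} is false over an exterior algebra.

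We keep the approximating ideals of Derksen and Sidman, and we also borrow Gandini's idea of adding copies of the variables. What is different is that we use them on the Koszul dual side. There each strand of the resolution becomes a module, and the approximations force the high strands to have fibers of constant dimension. After copies of the variables have been added, a change of coordinates shows that a generator coming from a syzygy vanishes in one particular fiber. Hence there are no such generators.

In \S 1 we set up this duality, prove the two statements about fibers (Lemmas \ref{lem: translation} and \ref{lem: coordinates}), and deduce the general regularity bound, Theorem \ref{thm: main}. In \S 2 we apply the same lemmas to a complex of products to find the Betti numbers.

\section{On regularity and approximations}

In this section we bound the regularity of ideals built out of linear ideals. We start with conventions and the definition of regularity.

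Let $W=W_0\oplus W_1$ be a finite-dimensional vector space, with $W_0$ even and $W_1$ odd, and put
\[ A=A(W)=\Sym(W_0)\otimes\textstyle\bigwedge(W_1). \]
This algebra is graded by degree, with $W$ in degree one, and by parity. Its even elements are central. Its odd elements anticommute and have square zero, also in characteristic two. Tensor products of such algebras are formed with the usual sign rule, so that $A(W\oplus W')=A(W)\otimes A(W')$. Modules are finitely generated and graded by degree and parity. In particular, ideals are two-sided and their multiplication is commutative. A subspace $P\subseteq W$ is always assumed to be the sum of $P\cap W_0$ and $P\cap W_1$, and the linear ideals are the ideals $PA$.

\begin{defin}
An $A$-module $M$ is $m$-regular if $\tor_i^A(M,k)_{i+j}=0$ for all $i\ge0$ and $j>m$. The least such $m$ is denoted $\reg(M)$. If $M$ is $m$-regular and is generated in degree $m$, we say that it has an $m$-linear resolution.
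\end{defin}

We will compute $\tor$ by means of the Bernstein-Gelfand-Gelfand construction \cite{bgg}. Choose a basis $w_1,\ldots,w_n$ of $W$ consisting of even and odd vectors. Let $t_1,\ldots,t_n$ be the dual basis, but give $t_a$ the parity opposite to that of $w_a$. Let $B$ be the polynomial ring on the even $t_a$ tensored with the exterior algebra on the odd $t_a$, and let $B_+=(t_1,\ldots,t_n)$. The element
\[ \theta=\sum_a t_aw_a\in A\otimes B \]
is independent of the basis. It is odd, so $\theta^2=0$. For any $A$-module $M$, left multiplication by $\theta$ gives maps of right $B$-modules $M_j\otimes B\to M_{j+1}\otimes B$. Applying $\Hom_B(-,B)$ we obtain a complex of free left $B$-modules
\[ L(M):\quad \cdots\longrightarrow B\otimes M_{j+1}^*\longrightarrow B\otimes M_j^*\longrightarrow B\otimes M_{j-1}^*\longrightarrow\cdots. \]
The functor $L$ is contravariant and exact. We write $H_j(M)$ for the homology at $B\otimes M_j^*$. It is a finitely generated $B$-module, graded by the degree in the $t_a$. The next fact is standard.

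\begin{lem}\label{lem: strands}
The part of $H_j(M)$ of degree $i$ is dual to $\tor_i^A(M,k)_{i+j}$. Thus $M$ is $m$-regular if and only if $H_j(M)=0$ for all $j>m$.
\end{lem}

\begin{proof}
Let $B^*$ be the graded dual of $B$, and consider $A\otimes B^*$ with differential $\theta$. For a single even variable $w$ this is the complex $A(-1)\to A$, and for a single odd variable it is $\cdots\to A(-2)\to A(-1)\to A$, the maps being multiplication by $\pm w$. In general it is a tensor product of such complexes, so it is a free resolution of $k$. Therefore $M\otimes B^*$ computes $\tor^A(M,k)$. Its graded dual is $L(M)$.
\end{proof}

Each $\xi\in W_1$ defines a homomorphism $B\to k$ that sends the even $t_a$ to the coordinates of $\xi$ and the odd $t_a$ to zero. Write $k_\xi$ for the resulting $B$-module. The complex $k_\xi\otimes_B L(M)$ has terms $M_j^*$, and its differential is the transpose of multiplication by $\xi$. These are the complexes used to define rank varieties in \cite{aah}. We will also need the fibers of the homology itself.

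\begin{lem}\label{lem: translation}
Suppose that $N$ is annihilated by a subspace $P\subseteq W$. Then the complex $k_\xi\otimes_BL(N)$ and the dimensions of the spaces $k_\xi\otimes_BH_j(N)$ do not change when $\xi$ is translated by an element of $P\cap W_1$.
\end{lem}

\begin{proof}
Choose the basis so that $w_1,\ldots,w_c$ span $P$, and let $B'\subseteq B$ be the subalgebra generated by $t_{c+1},\ldots,t_n$. On $N\otimes B$ the element $\theta$ acts as $\sum_{a>c}t_aw_a$. Hence $L(N)=B\otimes_{B'}F$ for a complex $F$ of $B'$-modules. Since $B$ is free over $B'$, we have $H_j(N)=B\otimes_{B'}H_j(F)$. Both objects in the statement therefore depend only on the restriction of $B\to k$ to $B'$, and the translation does not change this restriction.
\end{proof}

\rmk Suppose that $M$ is a cyclic module with $(m-1)$-regular quotients $M/N_i$, where $m\ge 1$. Suppose also that $P_iN_i=0$ for subspaces with $\sum P_i=W$. Over a polynomial ring it follows that $M$ is $m$-regular \cite{derksen-sidman2}. Over the exterior algebra on $w_1,\ldots,w_n$ it does not. The module $M=A/(w_1\cdots w_n)$ has regularity $n-1$, although $M/w_iM=A/(w_i)$ is $0$-regular and $w_i$ annihilates $w_iM$. We will need approximations that survive when variables are added, and the following definition provides them.

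\begin{defin}
An expression $\Phi$ in the letters $X_1,\ldots,X_d$ is a formula built from these letters and the constant $1$ by sums, intersections, and products. Its value at subspaces $P_1,\ldots,P_d\subseteq W$ is the ideal obtained by substituting $P_iA$ for $X_i$ and $A$ for $1$. We call $\Phi$ multilinear if no letter occurs in both factors of any product.
\end{defin}

Letters may be repeated freely in sums and intersections, and the subspaces $P_i$ need not be distinct.

We now add the variables. Let $\wh W$ be obtained from $W$ by adjoining an \emph{odd} basis vector $w_{ba}$ for each pair $(b,a)$ such that $w_b$ and $w_a$ have the same parity. If $w=\sum c_aw_a$ has the parity of $w_b$, its $b$-th copy is $w^{(b)}=\sum c_aw_{ba}$. For $P\subseteq W$, let $\wh P\subseteq\wh W$ be spanned by $P$ and all the copies of its even and odd vectors. Note that
\begin{equation}\label{eq: span}
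\textstyle\sum P_i=W \quad\mbox{implies}\quad \sum\wh P_i=\wh W.
\end{equation}
Put $\wh A=A(\wh W)$. The variables $t_{ba}$ dual to the $w_{ba}$ are even, so the analogues of $B$ and $\theta$ are
\[ \wh B=B\otimes k[t_{ba}],\qquad \wh\theta=\theta+\theta',\qquad\mbox{where }\ \theta'=\sum t_{ba}w_{ba}. \]
Let $T$ be the $n\times n$ matrix $(t_{ba})$, with zero entries where the parities differ, and define
\[ R=k[t_{ba}][(\det T)^{-1}],\qquad C=B\otimes R=\wh B[(\det T)^{-1}]. \]

If $Q$ is the value of an expression at the $P_i$, let $\wh Q$ be its value at the $\wh P_i$. If $M$ is $Q$ or $A/Q$, let $\wh M$ be $\wh Q$ or $\wh A/\wh Q$, respectively. These modules are bigraded by the \emph{old degree}, taken in the $w_a$, and the \emph{new degree}, taken in the $w_{ba}$. Passing to new degree zero commutes with sums, intersections, and products of ideals, so the part of $\wh M$ of new degree zero is $M$.

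Consider an element $f\otimes\lambda$ of $L(\wh M)$, where $f$ has degree $i$ in the $t_a$ and degree $i'$ in the $t_{ba}$, and $\lambda$ is a functional on the part of $\wh M$ of old degree $l$ and new degree $l'$. We say that $f\otimes\lambda$ has \emph{weight} $i+l$ and \emph{height} $i'+l'$. The differential preserves both gradings, and the subcomplex of height zero is $L(M)$.

The next lemma says that the variables $t_a$ can be removed from the differential once $T$ is invertible. The underlying principle, that equivariant modules simplify over a dense orbit, is familiar from the theory of twisted commutative algebras \cite{sam-snowden}.

\begin{lem}\label{lem: coordinates}
Let $L'(\wh M)$ be the complex of free $R$-modules with terms $R\otimes\wh M_j^*$ whose differential is the transpose of multiplication by $\theta'$. There is a weight-preserving isomorphism of complexes of $C$-modules
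\[ C\otimes_{\wh B}L(\wh M)\cong B\otimes L'(\wh M), \]
compatible with inclusions among the ideals $\wh Q$. Consequently, for $\xi_0=\sum_aw_{aa}$, every element of $H_j(\wh M)$ of weight greater than $j$ maps to zero in $k_{\xi_0}\otimes_{\wh B}H_j(\wh M)$.
\end{lem}

\begin{proof}
Since $T$ is invertible over $R$, there are unique $s_1,\ldots,s_n\in C$ with
\[ \sum_bt_{ba}s_b=t_a\qquad\mbox{for all }a. \]
Each $s_b$ is an $R$-linear combination of those $t_a$ that have the parity of $t_b$. Thus $s_bw_a$ is odd whenever $w_{ba}$ is defined. It follows that
\[ \phi(w_a)=w_a,\qquad\phi(w_{ba})=w_{ba}+s_bw_a \]
defines an algebra automorphism of $\wh A\otimes C$ that fixes $C$. Its inverse is obtained by changing the signs of the $s_b$. By construction,
\[ \phi(\theta')=\theta'+\sum_a\Big(\sum_bt_{ba}s_b\Big)w_a=\wh\theta. \]

We have $\phi^{\pm1}(w^{(b)})=w^{(b)}\pm s_bw$, so $\phi$ carries the ideal generated by each $\wh P_i$ onto itself. Tensoring with $C$ over $k$ commutes with sums, intersections, and products of ideals. Hence $\phi$ carries each $\wh Q\otimes C$ onto itself. It therefore induces right $C$-linear automorphisms of the modules $\wh M_j\otimes C$, and these transform multiplication by $\theta'$ into multiplication by $\wh\theta$. Dualizing gives the isomorphism, and the compatibility with inclusions is clear. The map $\phi$ preserves the old degree minus the degree in the $t_a$, so its dual preserves weight.

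For the last assertion, localization is exact, so
\[ C\otimes_{\wh B}H_j(\wh M)\cong B\otimes H_j(L'(\wh M)). \]
All weights in $R\otimes\wh M_j^*$ are at most $j$. An element of weight greater than $j$ thus lies in $B_+\otimes H_j(L'(\wh M))$. The homomorphism $\wh B\to k$ defined by $\xi_0$ sends $T$ to the identity matrix and $B_+$ to zero. So it extends to $C$, and the element vanishes in the fiber.
\end{proof}

We can now prove the general bound.

\begin{thm}\label{thm: main}
Let $\Phi$ be a multilinear expression in $d$ letters, and let $0\le r\le d$. Suppose that replacing any $r$ of the letters by $1$ gives an expression all of whose values are the unit ideal. Then every value $Q$ of $\Phi$ is $r$-regular. In particular, every value of a multilinear expression in $d$ letters is $d$-regular.
\end{thm}

\begin{proof}
It suffices to show that $M=A/Q$ is $(r-1)$-regular. We do this by induction on $r$, for all $\Phi$, $W$, and $P_1,\ldots,P_d$ simultaneously. If $r=0$ then $M=0$, so let $r\ge1$.

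We may assume that $\sum P_i=W$. Indeed, if $W'=\sum P_i$ and $W''$ is a complement, then $M=M'\otimes A(W'')$, where $M'$ is the corresponding module over $A(W')$. The minimal resolution of $M$ is obtained from that of $M'$ by tensoring with $A(W'')$.

Let $\Phi_i$ be the expression obtained by replacing $X_i$ by $1$, and let $\wh Q_i$ be its value at the enlarged subspaces. Then
\begin{equation}\label{eq: approx}
\wh P_i\,\wh Q_i\subseteq\wh Q\subseteq\wh Q_i.
\end{equation}
These inclusions hold for a single letter and for the constant $1$, and they pass to sums and intersections. They pass to a product because $X_i$ occurs in at most one of its factors.

The expression $\Phi_i$ satisfies the hypothesis of the theorem with $d-1$ letters and with $r-1$ in place of $r$. By induction $\wh A/\wh Q_i$ is $(r-2)$-regular. Fix $j\ge r$. In the exact sequence
\[ H_j(\wh A/\wh Q_i)\longrightarrow H_j(\wh M)\longrightarrow H_j(\wh Q_i/\wh Q)\longrightarrow H_{j-1}(\wh A/\wh Q_i) \]
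the outer terms vanish by Lemma \ref{lem: strands}, so the middle map is an isomorphism. By (\ref{eq: approx}) and Lemma \ref{lem: translation}, the function
\[ \xi\longmapsto\dim\big(k_\xi\otimes_{\wh B}H_j(\wh M)\big) \]
on $\wh W_1$ is invariant under translation by $\wh P_i\cap\wh W_1$. This holds for every $i$, so by (\ref{eq: span}) the function is constant. Its value at $\xi=0$ is the minimal number of generators of $H_j(\wh M)$. Therefore any minimal set of homogeneous generators maps to a basis of every fiber.

Suppose that $H_j(M)\ne0$, and choose a homogeneous $g\in H_j(M)$ outside $B_+H_j(M)$. Since $M$ is generated in degree zero and $j\ge1$, we have $\tor_0^A(M,k)_j=0$. By Lemma \ref{lem: strands}, $g$ has degree $l\ge1$ in the $t_a$. Now $H_j(M)$ is the part of $H_j(\wh M)$ of height zero, and all heights are nonnegative. Hence $g$ belongs to a minimal set of homogeneous generators of $H_j(\wh M)$, and its image in the fiber at $\xi_0$ is nonzero. But $g$ has weight $j+l>j$, which contradicts Lemma \ref{lem: coordinates}. We conclude that $H_j(M)=0$ for all $j\ge r$, as required.

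The last sentence of the theorem follows because an expression with no letters always has the value $A$.
\end{proof}

Here are the cases of most interest:

\begin{cor}\label{cor: arrangements}
Let $I_1,\ldots,I_d$ be linear ideals of $A$.
\begin{itemize}
\item[(a)] The intersection $I_1\cap\cdots\cap I_d$ is $d$-regular. So is every ideal obtained from $I_1,\ldots,I_d$ by repeated sums and intersections.
\item[(b)] The ideal $I_1^{m_1}\cap\cdots\cap I_d^{m_d}$ is $(m_1+\cdots+m_d)$-regular.
\item[(c)] For $1\le r\le d$, the sum of the products $I_{i_1}\cdots I_{i_r}$ over all $i_1<\cdots<i_r$ has an $r$-linear resolution. In particular, $I_1\cdots I_d$ has a $d$-linear resolution.
\end{itemize}
\end{cor}

\begin{proof}
An expression without products is multilinear, which gives (a). For (b), use $m_i$ different letters for the $m_i$ factors of $I_i^{m_i}$. The ideal in (c) is generated in degree $r$, and one of its summands becomes the unit ideal when any $r$ letters are replaced by $1$.
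\end{proof}

\rmk The bound in (a) is sharp. If the $I_i$ are generated by nonempty disjoint sets of variables, then their intersection equals their product, which is nonzero and generated in degree $d$.

\bigskip

The following application exists only in positive characteristic:

\begin{cor}
Let $p$ be an odd prime and let $G_1,\ldots,G_d$ be subgroups of an elementary abelian $p$-group $G$. The kernel of the restriction map
\[ \mathrm{H}^*(G,\mathbb{F}_p)\longrightarrow\bigoplus_{l=1}^d\mathrm{H}^*(G_l,\mathbb{F}_p) \]
is generated in cohomological degrees at most $2d$, and its $i$-th syzygies are generated in cohomological degrees at most $2(d+i)$.
\end{cor}

\begin{proof}
The cohomology ring of $G$ is $A(W)$, where $W_1=\Hom(G,\mathbb{F}_p)$ and $W_0$ is the image of $W_1$ under the Bockstein. The kernel of restriction to $G_l$ is the linear ideal generated by the characters vanishing on $G_l$ and their Bocksteins. All the variables have cohomological degree one or two, so the result follows from Corollary \ref{cor: arrangements}(a).
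\end{proof}

\section{Betti numbers of products}

Since a product of linear ideals has a linear resolution, its Betti numbers are determined by its Hilbert series. We will compute this series from a complex whose terms are the partial products. For polynomial rings this complex was introduced in \cite{sidman-thesis} and used for the same purpose in \cite{derksen}. The point that needs a new proof is the location of its homology.

Let $I_i=P_iA$ for $1\le i\le d$, where $d\ge1$. For $\sigma\subseteq\{1,\ldots,d\}$ define
\[ J_\sigma=\prod_{i\in\sigma}I_i\qquad\mbox{and}\qquad A_\sigma=A\Big/\sum_{i\in\sigma}I_i, \]
with $J_\emptyset=A$. Let $D$ be the complex with terms
\[ D_s=\bigoplus_{|\sigma|=s}J_\sigma\,e_\sigma,\qquad0\le s\le d, \]
whose differential is the alternating sum of the inclusions $J_\sigma\subseteq J_{\sigma\setminus\{i\}}$. To avoid confusion with the modules $H_j(M)$, we denote its homology by $h_s(D)$.

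\begin{prop}\label{prop: homology}
If $\sum P_i=W$, then $h_s(D)$ is concentrated in degree $s$.
\end{prop}

\begin{proof}
We may extend scalars and assume that $k$ is infinite. Let $\wh D$ be the analogous complex for the $\wh P_i$. Its part of new degree zero is $D$, so it is enough to treat $\wh D$.

Let $\mathbb{L}$ be the total complex of the double complex formed by the $L(\wh D_s)$, with $\wh B\otimes(\wh D_s)_j^*$ placed in position $j-s$. Since $\wh D_s$ vanishes in degrees below $s$, only nonnegative positions occur. By Corollary \ref{cor: arrangements}(c) and Lemma \ref{lem: strands}, each $L(\wh D_s)$ has homology only at $j=s$. Hence $\mathbb{L}$ is exact in positive positions. For $\xi\in\wh W_1$, let $c_l(\xi)$ be the dimension of the homology of $k_\xi\otimes_{\wh B}\mathbb{L}$ in position $l$. At $\xi=0$ only the differential of $\wh D$ remains, so
\[ c_l(0)=\sum_s\dim h_s(\wh D)_{s+l}. \]
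We must show that this is zero for $l>0$.

First we show that $c_l$ is constant. Fix $i$, and consider the subcomplex
\[ \bigoplus_{\sigma\not\ni i}\big(\wh J_{\sigma\cup\{i\}}\,e_\sigma\oplus\wh J_{\sigma\cup\{i\}}\,e_{\sigma\cup\{i\}}\big)\subseteq\wh D. \]
It is the cone of an identity map, so it is exact. The functor $k_\xi\otimes L(-)$ is exact, and so $c_l(\xi)$ is unchanged if we replace $\wh D$ by its quotient by this subcomplex. The terms of the quotient are sums of modules $\wh J_\sigma/\wh J_{\sigma\cup\{i\}}$, which are annihilated by $\wh P_i$. By Lemma \ref{lem: translation}, $c_l$ is invariant under translation by $\wh P_i\cap\wh W_1$. It is therefore constant by (\ref{eq: span}).

Next, Lemma \ref{lem: coordinates} gives $C\otimes_{\wh B}\mathbb{L}\cong B\otimes\mathbb{L}'$, where $\mathbb{L}'$ is the total complex of the $L'(\wh D_s)$. Thus $\mathbb{L}'$ is a free resolution of a finitely generated module over the domain $R$. This module is free on a nonempty open subset of $\operatorname{Spec}R$. Choose a $k$-point $(\alpha_{ba})$ of that subset and put $\xi=\sum\alpha_{ba}w_{ba}$. Then $k_\xi\otimes_{\wh B}\mathbb{L}$ is the fiber of $\mathbb{L}'$ at this point, so it is exact in positive positions. Hence $c_l(0)=c_l(\xi)=0$ for $l>0$.
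\end{proof}

Write $\hilb(M)=\sum_j(\dim M_j)z^j$. If $W/\sum_{i\in\sigma}P_i$ has an even part of dimension $u_\sigma$ and an odd part of dimension $v_\sigma$, then
\[ \hilb(A_\sigma)=\frac{(1+z)^{v_\sigma}}{(1-z)^{u_\sigma}}. \]
The main result of this section expresses the Betti numbers in terms of these dimensions.

\begin{thm}\label{thm: betti}
For each nonempty $\sigma$, put
\[ F_\sigma=\sum_{\tau\subsetneq\sigma}(-1)^{|\tau|}\hilb(J_\tau), \]
and let $q_\sigma$ be the polynomial of degree less than $|\sigma|$ that agrees with the power series $F_\sigma/\hilb(A_\sigma)$ modulo $z^{|\sigma|}$. Then
\begin{equation}\label{eq: recursion}
(-1)^{|\sigma|}\hilb(J_\sigma)=q_\sigma\hilb(A_\sigma)-F_\sigma.
\end{equation}
The Betti numbers $\beta_i=\dim\tor_i^A(I_1\cdots I_d,k)$ are given by
\[ \sum_{i\ge0}(-1)^i\beta_iz^{d+i}=\frac{\hilb(I_1\cdots I_d)}{\hilb(A)}. \]
In particular, they depend only on the numbers $u_\sigma$ and $v_\sigma$, and not otherwise on the subspaces or on the field.
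\end{thm}

\begin{proof}
To prove (\ref{eq: recursion}) we may assume that $\sigma=\{1,\ldots,d\}$. Let $W'=\sum P_i$, and let $D'$ be the complex of products in $A(W')$. Then $D\cong D'\otimes A_\sigma$. By Proposition \ref{prop: homology}, $h_s(D')$ is concentrated in degree $s$. Moreover $h_d(D')=0$, because $D'_d\to D'_{d-1}$ is injective. Taking Euler characteristics gives
\[ F_\sigma+(-1)^d\hilb(J_\sigma)=q\cdot\hilb(A_\sigma) \]
for a polynomial $q$ of degree less than $d$. The series $\hilb(J_\sigma)$ is divisible by $z^d$, so $q=q_\sigma$. This proves (\ref{eq: recursion}), which determines all the series $\hilb(J_\sigma)$ by induction on $|\sigma|$. The formula for the $\beta_i$ is the Euler characteristic of the linear resolution provided by Corollary \ref{cor: arrangements}(c).
\end{proof}

\rmk There is no such statement for intersections. Let $A$ be the exterior algebra on the coordinates $y_{11},y_{12},y_{21},y_{22}$ of $k^2\otimes k^2$. Consider the six planes $a\otimes k^2$ and $k^2\otimes a$, where $a$ is $(1,0)$, $(0,1)$, or $(1,1)$. The numbers $u_\sigma$ and $v_\sigma$ are the same over every field. A two-form vanishing on the four coordinate planes has the shape
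\[ \alpha\,y_{11}y_{22}+\beta\,y_{12}y_{21}, \]
and the remaining two planes impose the conditions $\alpha=\beta$ and $\alpha=-\beta$. Thus the intersection of the six linear ideals contains a nonzero two-form exactly when $k$ has characteristic two. The resolution of an intersection can therefore depend on the characteristic, although the bound in Corollary \ref{cor: arrangements} does not.

\end{document}
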